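\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setenumerate[0]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert(#1)\rVert}

\begin{document}

\title{Any number of robots moving geodesically on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geodesic complexity of the unordered configuration space of $n$ points on a tree in the $\ell_1$ metric, for every finite tree and every $n$. If the tree has $m$ essential vertices, the answer exceeds the topological complexity whenever $3\le n<2m$. For $n\geq2$ its largest value over all trees is $\lfloor(3n-1)/2\rfloor$, while the topological complexity is at most $n$. We also show that for two ordered robots, in the $\ell_1$ or $\ell_2$ metric, the two invariants differ on every tree with at least two essential vertices.
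\end{abstract}

\maketitle

\section{Introduction and statement of results}

A motion planner on a space $M$ chooses a path between every two points of $M$. Usually the choice cannot be continuous, and Farber's (reduced) topological complexity $\TC(M)$ is one less than the number of continuous pieces required \cite{Farber}. Recio-Mitter \cite{RM} asked how many pieces are required when every chosen path is a \emph{geodesic}, that is, a path whose length equals the distance between its endpoints.

\begin{definition}
Let $M$ be a metric space. A \emph{geodesic motion planning rule} (GMPR) on $E\subset M\times M$ is a continuous choice, for $(a,b)\in E$, of a geodesic from $a$ to $b$. The \emph{geodesic complexity} $\GC(M)$ is the least $k$ such that $M\times M$ can be partitioned into $k+1$ Euclidean neighborhood retracts (ENRs), each carrying a GMPR.
\end{definition}

This is the definition of \cite{DHR}. In \cite{RM} the pieces are only required to be locally compact, and our results hold with either convention. Requiring constant speed does not change the invariant \cite{RM}.

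We have $\TC\le\GC$, and the inequality is strict for certain metrics on spheres and tori \cite{RM}; see \cite{Davis,FR} for later work on polyhedral surfaces. Davis, Harrison and Recio-Mitter \cite{DHR} began the study of $\GC$ for configuration spaces of graphs. They treated two ordered robots on a star, in the $\ell_1$ and $\ell_2$ metrics, and two unordered robots on a tree, in the $\ell_1$ metric. All the values which they give equal $\TC$. We know of no computation for three or more robots on a tree with a branch point. Our main goal is to solve the unordered problem for any number of robots.

Throughout, $G$ is a finite tree with path metric $d$. We write $V$ for its set of \emph{essential} vertices, those of degree at least $3$, and assume that $m=|V|\ge1$. An \emph{edge} is a component of $G-V$. Let $C_n$ be the space of $n$-element subsets of $G$, with the metric
\[
\ell_1(a,b)=\min\Big\{\sum_{p\in a}d(p,\mu(p))\ \Big|\ \mu:a\to b\text{ a bijection}\Big\}.
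\]
For an edge $e$ at $v\in V$, let $G_{v,e}$ be the component of $G-\{v\}$ containing $e$. Given $a,b\in C_n$, put
\[
N_{v,e}(a)=|a\cap G_{v,e}|,\qquad f_{v,e}=N_{v,e}(b)-N_{v,e}(a).
\]
Thus $f_{v,e}$ is the net number of robots which leave $v$ along $e$ in a motion from $a$ to $b$. The useful moves which are immediately available at $v$ are indexed by
\[
A_v(a,b)=\begin{cases}
\{e\mid f_{v,e}>0\}&\text{if }v\in a,\\
\{e\mid f_{v,e}<0\text{ and }a\cap e\ne\emptyset\}&\text{if }v\notin a.
\end{cases}
\]

\begin{definition}
The vertex $v$ is a \emph{fork} of $(a,b)$ if $|A_v(a,b)|\ge2$. The fork is \emph{occupied} if $v\in a$, and \emph{vacant} otherwise. Let $\varphi(a,b)$ be the number of forks of $(a,b)$, and let
\[
\kappa(G,n)=\max_{a,b\in C_n}\big(\varphi(a,b)+\varphi(b,a)\big).
\]
\end{definition}

At an occupied fork one robot has a choice of exits, and at a vacant fork two robots compete to enter. Forks depend only on the numbers of robots at each vertex and on each edge. So $\kappa(G,n)$ is a maximum over a finite set, and is independent of the edge lengths.

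\begin{thm}\label{thm:main}
For every tree $G$ and every $n\ge1$, $\GC(C_n,\ell_1)=\kappa(G,n)$.
\end{thm}

For comparison, Farley and Sabalka \cite{FS} showed that $C_n$ is homotopy equivalent to a complex of dimension at most $\min\{m,\lfloor n/2\rfloor\}$. The dimension bound of \cite{Farber} then gives $\TC(C_n)\le\min\{2m,n\}$. Scheirer \cite{Sch} computed $\TC(C_n)$ for many $n$, and showed that it is $2m$ for large $n$.

\begin{cor}\label{cor:values}
The geodesic complexity of $(C_n,\ell_1)$ satisfies the following.
\begin{enumerate}
\item If $n\ge2m$, then $\GC(C_n,\ell_1)=2m$.
\item If $3\le n<2m$, then $\GC(C_n,\ell_1)\ge n+1>\TC(C_n)$.
\item If $n\ge2$ and $V$ lies on one arc, then $\GC(C_n,\ell_1)=\min\{2m,\lfloor4n/3\rfloor\}$.
\item For each $n\ge2$, the maximum of $\GC(C_n,\ell_1)$ over all trees is $\lfloor(3n-1)/2\rfloor$.
\end{enumerate}
\end{cor}

For example, three robots on the letter H have $\GC=4$ and $\TC\le2$.

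\begin{remark}
For $n=2$ the formula gives $2$ for every $G$. This agrees with \cite[Theorem 2(c)]{DHR}, but corrects the value $1$ stated for the $\Y$-graph in \cite[Theorem 2(b)]{DHR}. The set $E_1'$ used there is not locally compact: it contains a pair whose configurations share the central vertex, and this pair is a limit of $Y_1$ diagrams in $\overline{E_1'}-E_1'$. The gap between $\GC$ and $\TC$ remains unbounded if arbitrary sets are allowed in the partition; see the end of Section \ref{sec:count}.
\end{remark}

Our second theorem concerns ordered robots. Let $\eps>0$ be smaller than the length of every edge, and let $F_\eps=\{(a_1,a_2)\in G\times G\mid d(a_1,a_2)\ge\eps\}$. We give $F_\eps$ the path metric induced by the $\ell_1$ or $\ell_2$ metric on $G\times G$. For $m=1$, \cite[Theorem 1]{DHR} states that $\GC=\TC$. For $m\ge2$ it is known that $\TC(F_\eps)=2$ (see \cite{Far2,DHR}), and we show that the equality always fails.

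\begin{thm}\label{thm:ordered}
Let $m\ge2$ and $i\in\{1,2\}$.
\begin{enumerate}
\item If $G$ has a vertex of degree at least $4$, then $\GC(F_\eps,\ell_i)=4$.
\item Otherwise, $3\le\GC(F_\eps,\ell_i)\le4$.
\end{enumerate}
\end{thm}

We do not decide between the two values in (b).

All our lower bounds come from Lebesgue's covering theorem. For the upper bound in Theorem \ref{thm:main}, we encode geodesics by words and choose these words cell by cell on the square of \'Swi\k{a}tkowski's complex \cite{Sw}. The cells are organized by a height function in the sense of Bestvina and Brady \cite{BB} and a matching in the sense of Forman \cite{Forman}. Forman's method was applied to $C_n$ in \cite{FS}, where robots flow toward a root. Here the two configurations flow toward each other.

\section{The proof of Theorem \ref{thm:main}: Geodesic motion planning on $(C_n,\ell_1)$}

We will use two identities. At each vertex $v$,
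\begin{equation}\label{eq:vertex}
\sum_e f_{v,e}=|a\cap\{v\}|-|b\cap\{v\}|.
\end{equation}
If $e$ joins $v,w\in V$, then $|a\cap e|=N_{v,e}(a)+N_{w,e}(a)-n$, and so
\begin{equation}\label{eq:edge}
|a\cap e|=|b\cap e|-f_{v,e}-f_{w,e}.
\end{equation}

\subsection{Geodesics and itineraries}

A path in $C_n$ consists of the trajectories of $n$ robots, and its length is the sum of their lengths. Call it \emph{direct} if no segment of $G$ is traversed in both directions, whether by one robot or by two. Pauses are allowed.

An \emph{itinerary} for $(a,b)$ consists of two words for each $v\in V$, whose letters are the edges at $v$. The \emph{arrival word} contains $e$ exactly $\max\{-f_{v,e},0\}$ times, and the \emph{departure word} contains $e$ exactly $\max\{f_{v,e},0\}$ times. The letters may come in any order. A direct path has an itinerary, obtained by listing chronologically the edges along which robots reach $v$ and leave $v$.

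\begin{lem}\label{lem:itin}
The geodesics of $C_n$ are the direct paths. An itinerary for $(a,b)$ determines arcs $P_1,\dots,P_n$, possibly degenerate, which match $a$ with $b$. It also determines a relation $\prec$, comparing exactly those pairs of robots whose arcs meet, with the following properties.
\begin{enumerate}
\item In any direct path with this itinerary the robots follow these arcs, and if $i\prec j$ then robot $i$ visits $P_i\cap P_j$ ahead of robot $j$.
\item The relation $\prec$ extends to a total order.
\item If the robots run along their arcs, and $i$ finishes no later than $j$ starts whenever $i\prec j$, the result is a direct path in $C_n$ with this itinerary.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide $G$ at the points of $a\cup b$. The numbers $f_{p,e}$ make sense, and satisfy \eqref{eq:vertex}, at every vertex $p$ of the subdivision. If $p$ has degree at most $2$, then at most one of them is positive and at most one is negative. So the two words at such a vertex are forced.

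Each segment of the subdivision carries a net flow $k\ge0$ in a definite direction. Replace it by $k$ numbered directed strands, and let its $i$th occurrence in a word stand for its $i$th strand. If $p\in a$, put the symbol ``start'' at the beginning of the arrival word. If $p\in b$, put ``stop'' at the end of the departure word. By \eqref{eq:vertex} the two words now have equal length, and we join their $i$th letters for each $i$. The strands thereby form $n$ arcs from $a$ to $b$.

The arcs through $p$ are totally ordered by their positions in the words. An arc starting at $p$ comes first, and one ending at $p$ comes last. The orders at the two ends of a segment agree on the arcs which traverse it. Since $P_i\cap P_j$ is connected, these orders define $\prec$. Robots cannot overtake on a segment or share a vertex, which gives (a).

For (b), list the vertices so that each one after the first is adjacent to exactly one earlier vertex. The arcs through a new vertex which have already been met are those traversing the connecting segment. Two total orders which agree on the intersection of their domains have a common extension, so (b) follows by induction. For (c), note that if $i\prec j$, then $P_i$ misses the initial point of $P_j$, and $P_j$ misses the final point of $P_i$. Hence there is no collision.

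Finally, any $n$ trajectories from $a$ to $b$, even with collisions, have total length at least the sum over the segments of flow times length. Equality holds exactly when nothing is traversed in both directions. By (b) and (c) a direct path exists. So this sum is $\ell_1(a,b)$, as in the standard formula for transport on a tree \cite{EM}, and the first assertion follows.
\end{proof}

\subsection{The lower bound}

Let $Q$ be a cube or simplex of dimension $j$. Call a subset of a cube \emph{small} if it meets no two opposite facets, and a subset of a simplex \emph{small} if it misses some facet. Lebesgue's covering theorem says that in any finite cover of $Q$ by small open sets, some point belongs to at least $j+1$ of the sets (see \cite{HW} for the cube and \cite{KKM} for the simplex).

Call a map $g:Q\to M\times M$ \emph{obstructed} if there is a locally constant function $\theta$, with finitely many values, on
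\[
\{(s,\gamma)\mid s\in Q,\ \gamma\text{ a geodesic with endpoints }g(s)\},
\]
such that each value is attained only over a small subset of $Q$. Part (a) of the next lemma is close in spirit to the local obstructions of \cite{RM,FR}, and the device of counting closures comes from \cite{RM}. Part (b) lets us add a local obstruction to a global one.

\begin{lem}\label{lem:cover}
Let $E_0,\dots,E_k$ be a partition of $M\times M$ into sets with GMPRs, and let $g:Q\to M\times M$ be obstructed, with $\dim Q=j$.
\begin{enumerate}
\item The image of $g$ meets at least $j+1$ of the $E_i$.
\item If the $E_i$ are locally compact, and every point of $g(Q)$ lies in the closures of at least $r+1$ of them, then $k\ge j+r$.
\end{enumerate}
\end{lem}

\begin{proof}
The value of $\theta$ on the chosen geodesic splits $g^{-1}(E_i)$ into finitely many small, relatively open pieces. Enlarge each nonempty piece to the set of points of $Q$ which are strictly closer to it than to the other pieces of $g^{-1}(E_i)$. Then delete the facets which the piece misses. This gives a cover by small open sets, in which sets with the same index $i$ are disjoint. Hence some point $s$ lies in sets with $j+1$ different indices, proving (a).

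In (b), the sets $\overline{E_i}-E_i$ are closed. We may therefore also delete $g^{-1}(\overline{E_i}-E_i)$ from the open sets of index $i$, and still have an open cover. The resulting point $g(s)$ lies in $\overline{E_i}-E_i$ for at least $r$ indices, and these differ from the $j+1$ indices above. Thus $k+1\ge j+1+r$.
\end{proof}

\begin{prop}\label{prop:lower}
For all $a,b\in C_n$, we have $\GC(C_n,\ell_1)\ge\varphi(a,b)+\varphi(b,a)$.
\end{prop}

\begin{proof}
Suppose that $(a,b)$ and $(b,a)$ together have $j$ vacant forks and $r$ occupied forks. Fix a partition into locally compact sets with GMPRs. We describe the constructions for a fork $v$ of $(a,b)$, at which we choose distinct $e^+,e^-\in A_v(a,b)$. For forks of $(b,a)$, exchange $a$ with $b$ and reverse time.

\emph{Vacant forks.} Let $p^\pm$ be the robot of $a\cap e^\pm$ nearest to $v$. By \eqref{eq:edge}, different forks use different robots. For $s\in[-1,1]$, slide $p^+$ (if $s\ge0$) or $p^-$ (if $s\le0$) the fraction $|s|$ of the way to $v$. One such parameter for each vacant fork defines $g:[-1,1]^j\to C_n\times C_n$.

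Both $p^+$ and $p^-$ visit $v$ in every geodesic over this cube. Indeed, if $p^\pm$ does not start at $v$, then $f_{v,e^\pm}$ is still negative, so some robot reaches $v$ along $e^\pm$. If this is not $p^\pm$, it comes from behind $p^\pm$, and directness forces $p^\pm$ to go through $v$ ahead of it. The two visits occupy disjoint closed intervals of time, so the sign of the earlier visitor is locally constant. This sign is $\pm$ on the facet $s=\pm1$. The $j$ signs together show that $g$ is obstructed.

\emph{Occupied forks.} Let $q$ be the image under $g$ of an interior point of the cube. It has the same numbers $f_{v,e}$ and the same occupied forks as $(a,b)$. For $t\in[-\delta,\delta]$, with $\delta$ small, displace the robot at an occupied fork $v$ the distance $|t|$ into $e^+$ (if $t\ge0$) or $e^-$ (if $t\le0$). This gives a map of $[-\delta,\delta]^r$ into an arbitrarily small neighborhood of $q$.

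Give a geodesic the sign $+$ if this robot ends in $G_{v,e^+}$, and $-$ otherwise. A point of $b$ at $v$ is displaced only into edges with $f_{v,e}<0$. So no point of $b$ enters or leaves $G_{v,e^+}$, and the sign is locally constant. Since $f_{v,e^\pm}\ge0$ throughout the small cube, no robot leaves $G_{v,e^\pm}$ along a geodesic. The sign is therefore $\pm$ on the facet $t=\pm\delta$, and the small cube is obstructed.

By Lemma \ref{lem:cover}(a), $q$ lies in the closures of at least $r+1$ sets of the partition. This is a closed condition, so it holds on the whole image of $g$. Now apply Lemma \ref{lem:cover}(b).
\end{proof}

\subsection{From itineraries to motion planning rules}

We call the vector $N(a)=(N_{v,e}(a))$ the \emph{state} of $a$. Forks and itineraries depend only on the pair of states. If $(a',b')$ is close to $(a,b)$, its states are obtained from those of $(a,b)$ by moving some robots off essential vertices. We define the \emph{restriction} of an itinerary along such moves as follows.
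\begin{itemize}
\item A robot of $a$ moves from $v$ into $e$. If $f_{v,e}>0$, delete the first $e$ from the departure word. Otherwise put $e$ at the beginning of the arrival word.
\item A robot of $b$ moves from $v$ into $e$. If $f_{v,e}<0$, delete the last $e$ from the arrival word. Otherwise put $e$ at the end of the departure word.
\end{itemize}
The two operations commute. This is clear if they use different edges. If they use the same edge and $f_{v,e}=0$, both composites are the identity. If $f_{v,e}>0$, both move the first $e$ of the departure word to the end, and the case $f_{v,e}<0$ is symmetric. Hence restriction depends only on the old and new pairs of states, and a composite of restrictions is a restriction.

A choice of itineraries $I(p)$, for $p$ in a set $E$ of pairs, is \emph{coherent} if for each $p\in E$ and all $q\in E$ sufficiently near $p$, the itinerary $I(q)$ is the restriction of $I(p)$.

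Restriction sometimes changes the motion abruptly, and we introduce a function to detect this. Write $f_v=(f_{v,e})_e$. Let $h_v(a,b)=2$ if $v$ is an occupied fork of both $(a,b)$ and $(b,a)$. Otherwise, let $h_v(a,b)=1$ if $v$ is an occupied fork of one of them, or if $v\in a\cap b$ and $f_v\ne0$. In all remaining cases let $h_v(a,b)=0$. Put $h=\sum_vh_v$.

Moving robots off $v$ never increases $h_v$. Indeed, $h_v\le1$ when only one configuration contains $v$, and $h_v=0$ when neither does. Also, if $v\in a\cap b$ and $f_v=0$, moving one robot off $v$ creates no fork. Thus $h_v$ is upper semicontinuous.

\begin{lem}\label{lem:rule}
Suppose that $E\subset C_n\times C_n$ has a coherent choice $I$ of itineraries, and that every $h_v$ is locally constant on $E$. Then $E$ has a GMPR.
\end{lem}

\begin{proof}
Fix $p=(a,b)\in E$, and number the robots of $I(p)$ in an order extending $\prec$. For $q\in E$ near $p$, the points of $q$ inherit this numbering. Let $\gamma_q$ move the robots one at a time, in this order, each uniformly along the arc to the destination with its number. By Lemma \ref{lem:itin}, $\gamma_p$ has no collision. The same then holds for $\gamma_q$ when $q$ is close to $p$.

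We claim that the arrivals and departures of $\gamma_q$ at each $v\in V$ spell the words of $I(q)$. Only a robot displaced from $v$ can change the words at $v$. If robots of both $a$ and $b$ are displaced from $v$, then $h_v(p)=h_v(q)=0$, so $f_v=0$ at $p$. In this case only one robot comes near $v$, and the claim is clear.

By symmetry, it remains to suppose that only the robot of $a$ is displaced, say into $e$. If $f_{v,e}\le0$ at $p$, this robot now makes a new first arrival, as restriction prescribes. If $f_{v,e}>0$, we show that $v$ is not a fork of $(a,b)$. The displacement does not change the negative entries of $f_v$, and so does not change whether $v$ is an occupied fork of $(b,a)$. If $v$ were a fork of $(a,b)$, then $h_v$ would therefore drop. So the departure word is a power of $e$, and it loses one letter, again as prescribed. This proves the claim.

Next, $\gamma_q$ is direct. Otherwise two robots $i<j$ traverse the intersection $[u,u']$ of their arcs in opposite directions, with $i$ moving toward $u'$. There would be a collision if $i$ ended at $u'$ or $j$ started there. Hence the arcs branch apart at $u'$, and $u'\in V$. But then one edge occurs in both words at $u'$, contrary to the claim.

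By Lemma \ref{lem:itin}(a), for $q$ in a neighborhood $O_p$ of $p$ in $E$, the arcs of $I(q)$ vary continuously and our numbering extends $\prec$. Average these numberings with a partition of unity subordinate to $\{O_p\}$. Each robot receives a time $t_i\in[1,n]$, continuous in $q$, such that $t_j\ge t_i+1$ whenever $i\prec j$. Let robot $i$ run along its arc uniformly during $[t_i,t_i+1]$, and rescale $[1,n+1]$ to $[0,1]$. By Lemma \ref{lem:itin}(c) this is a GMPR.
\end{proof}

\subsection{A cell decomposition}

For $v\in V$, let $\Lambda_v$ be the following graph in the Euclidean space with one coordinate for each edge at $v$. Its vertices are the nonnegative integer vectors with sum $n$ or $n-1$, and two vertices are joined by a segment when they differ by a unit vector. (Similar local graphs are used in \cite{Kn}.)

A vertex $x$ of $\prod_v\Lambda_v$ is a state if and only if $x_{v,e}+x_{w,e}-n\ge0$ for every edge $e$ joining two vertices $v,w\in V$. To realize such an $x$, put that many robots on $e$, put $x_{v,e}$ robots on each edge $e$ from $v$ to a leaf, and put a robot at $v$ when $x_v$ has sum $n-1$.

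Let $X\subset\prod_v\Lambda_v$ be the union of the cubes all of whose vertices are states. Thus $x\in X$ exactly when the coordinatewise floor $\lfloor x\rfloor$ is a state. To a point $(x,y)\in X\times X$ we assign the pair of states $(\lceil x\rceil,\lceil y\rceil)$. Itineraries, coherent choices and the functions $h_v$ are then defined on $X\times X$ as well.

Let $\delta(a)$ be one third of the minimum of the edge lengths and the distances between distinct points of $a$, and set
\[
\rho_{v,e}(a)=\sum_{p\in a\cap G_{v,e}}\min\{1,d(p,v)/\delta(a)\}.
\]
Then $\lceil\rho(a)\rceil=N(a)$. Moreover $\lfloor\rho(a)\rfloor$ is the state obtained by moving each robot at distance less than $\delta(a)$ from an essential vertex to that vertex. So $\rho:C_n\to X$ is a continuous map, and coherent choices pull back under $\rho\times\rho$ to coherent choices.

Some squares of $\Lambda_v\times\Lambda_v$ are products of two segments in the same direction $e$, on which the $e$-coordinate has the same range. Cut each of these along its \emph{diagonal} $x_{v,e}=y_{v,e}$. Taking products over $v$ divides $X\times X$ into convex cells, which we regard as open. The pair of states is constant on each cell.

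The \emph{cost} of a cell $\sigma$ is $\dim\sigma+h(\sigma)$. If $\tau$ is a facet of $\sigma$, call $(\tau,\sigma)$ \emph{neutral} when $h(\tau)=h(\sigma)$ and restriction from $\tau$ to $\sigma$ is a bijection on itineraries. We use the same terms in a single factor $\Lambda_v\times\Lambda_v$, with $h_v$ and the words at $v$.

\begin{prop}\label{prop:cells}
The complex $X\times X$ can be built from the empty set, through subcomplexes, by steps of two kinds:
\begin{enumerate}
\item adding one cell of cost at most $\kappa(G,n)$;
\item adding a neutral pair of cells.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a leaf as root, and let $e_v$ be the edge at $v$ leading toward it. The function
\[
H(x,y)=\sum_{v}\Big(\sum_e|y_{v,e}-x_{v,e}|+\frac12\sum_{e\ne e_v}x_{v,e}-\frac12x_{v,e_v}\Big)
\]
is affine on cells and nonconstant on $1$-cells. So each cell has a unique highest vertex, its \emph{top}. Fix a vertex $z=(N(a),N(b))$ of $X\times X$.

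\emph{Step 1: the cells with top $z$.} In the factor $v$, there are three kinds of $1$-cells of $X\times X$ descending from $z$. The \emph{$a$-moves} change only $x_v$, and are indexed by $A=A_v(a,b)$. The \emph{$b$-moves} change only $y_v$, and are indexed by $B=A_v(b,a)$. The diagonals are indexed by the set $D$ of edges $e$ with $f_{v,e}=0$ such that either
\[
v\in a\cap b\text{ and }e=e_v,\qquad\text{or}\qquad v\notin a\cup b,\ e\ne e_v,\text{ and both $a$ and $b$ meet }e.
\]
Each $a$-move and each $b$-move together span a square or triangle with top $z_v$. Let $R_v$ consist of $z_v$, these $1$-cells and these $2$-cells. The top of a triangle is opposite its diagonal, so every cell with top $z$ is a product of cells from the sets $R_v$.

Say that $v$ \emph{reserves} a robot of $a$ on $e$ if $v\notin a$ and $e\in A\cup D$. Likewise $v$ reserves a robot of $b$ on $e$ if $v\notin b$ and $e\in B\cup D$. The reserved robots can be chosen distinct. For suppose that both ends $v,w$ of $e$ reserve a robot of $a$ on $e$. Since $e$ is $e_v$ or $e_w$, at most one reservation comes from a diagonal. So either $f_{v,e}$ and $f_{w,e}$ are both negative, or one is negative, the other is zero, and $b$ meets $e$. In both cases $|a\cap e|\ge2$ by \eqref{eq:edge}. The same argument applies to $b$.

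The floor of a point in a product of cells from the $R_v$ is obtained from $z$ by moving reserved robots to their vertices, at most one of each configuration to each vertex. It is therefore a pair of states. Hence all these products lie in $X\times X$.

\emph{Step 2: a matching in $R_v$.} We match some cells of $R_v$ in neutral pairs so that the following holds.
\begin{itemize}
\item[$(*)$] If an unmatched cell has cost $c$, then the robots at $v$ or reserved by $v$ can be rearranged, among $v$ and its edges, so that $v$ is a fork of at least $c$ of the two pairs $(a,b)$ and $(b,a)$. Any vacant fork counted here is witnessed by robots reserved by $v$.
\end{itemize}

Let $\tau$ be $z_v$ or a $b$-move, and let $\sigma$ be spanned by $\tau$ and the $a$-move $e$. If $v\notin a$, then $\tau$ and $\sigma$ have the same states, so the pair is neutral. If $v\in a$ and $A=\{e\}$, then the departure word on $\tau$ is a power of $e$. Restriction is then bijective, and only $h_v$ needs checking. The same remarks hold with $a$ and $b$ exchanged.

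Suppose first that $v\in a\cap b$ and $f_v\ne0$. Then $A$ and $B$ are nonempty by \eqref{eq:vertex}. Up to symmetry there are three cases.
\begin{itemize}
\item If $|A|,|B|\ge2$, match nothing. Every cell costs at most $2$, and $v$ is already a fork of both pairs.
\item If $|A|=1$ and $|B|\ge2$, match each $b$-move with its square; here $h_v=0$. Match $z_v$ with the $a$-move; here $h_v=1$. At most a diagonal remains. It costs $1$, and $v$ is a fork of $(b,a)$.
\item If $|A|=|B|=1$, match the $b$-move with the square; here $h_v=0$. All remaining cells cost $1$. Since $v$ is essential, some edge has $f_{v,e}=0$. Moving the robot of $b$ from $v$ into that edge makes $v$ a fork of $(a,b)$.
\end{itemize}

Now suppose that $v\notin a\cap b$ or $f_v=0$. Again there are three cases.
\begin{itemize}
\item If $|A|=1$, match $z_v$ with the $a$-move and each $b$-move with its $2$-cell. These pairs are neutral, since either $v\notin a$ or $h_v=0$ throughout $R_v$. If $|A|\ne1$ and $|B|=1$, proceed symmetrically. Only diagonals remain.
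\item If $A=B=\emptyset$ and $D\ne\emptyset$, match $z_v$ with one diagonal. Either the two cells have the same states, or both have empty words and $h_v=0$. Only diagonals remain.
\item Otherwise match nothing. Here $|A|,|B|\ne1$. Each dimension of a cell which is not a diagonal comes from a different fork at $v$. An occupied fork contributes $1$ to $h_v$ exactly when it contributes no dimension. So such a cell costs at most the number of forks already at $v$.
\end{itemize}
It remains to check $(*)$ for an unmatched diagonal $e\in D$ in these last three cases. If $v\in a\cap b$, the only diagonal has been matched. So $v\notin a\cup b$, the cost is $1$, and there is an edge $e'\ne e$ in $A\cup B\cup D$. By symmetry assume $e'\in A\cup D$. Move the reserved robot of $b$ on $e$, and also the one on $e'$ if $e'\in D$, to a third edge at $v$. Then $f_{v,e}$ and $f_{v,e'}$ are negative, and both edges contain reserved robots of $a$. So $v$ is a fork, and $(*)$ is proved.

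A rearrangement at $v$ changes neither $f_w$ nor the robots at or reserved by $w$, for $w\ne v$. We may therefore rearrange at all vertices simultaneously. Since cost is additive, every product of unmatched cells costs at most $\kappa(G,n)$.

\emph{Step 3: the order of attachment.} Treat the vertices $z$ in order of increasing $H$. When we reach a cell with top $z$, its faces not containing $z$ are already present. Divide $R_v$ into \emph{blocks}, namely the matched pairs and the unmatched cells, and order the blocks by average dimension. In each case above, the faces in $R_v$ of a cell lie in its own block or an earlier one.

Add the products of blocks in lexicographic order. A product of unmatched cells is a step of kind (a). Any other product has a factor $\{\tau,\sigma\}$. It splits into neutral pairs $(\tau\times\pi,\sigma\times\pi)$, where $\pi$ runs through the cells in the product of the other blocks. Add these pairs in order of increasing $\dim\pi$.
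\end{proof}

\subsection{The upper bound}

Write $\kappa=\kappa(G,n)$. We construct a cover in which each point is covered many times, in the manner of Ostrand \cite{Os}. We refer to \cite{vdD} for standard facts on semialgebraic sets.

\begin{prop}\label{prop:upper}
There are open semialgebraic sets $U_0,\dots,U_\kappa\subset X\times X$, each with a coherent choice of itineraries, such that every point $z$ is missed by at most $\kappa-h(z)$ of them.
\end{prop}

\begin{proof}
Suppose that we have such sets $U_i$ and choices $I_i$ on a subcomplex $Z$. We extend them over each step of Proposition \ref{prop:cells}. Note that for a cell $\sigma$, restricting $I_i(p)$ to $\sigma$ gives a locally constant function of $p\in U_i\cap\overline\sigma$, because restrictions compose.

\emph{A neutral pair $(\tau,\sigma)$.} Take a piecewise linear retraction $r:Z\cup\tau\cup\sigma\to Z$ which maps $\overline\sigma$ into its boundary, and replace $U_i$ by $r^{-1}(U_i)$. At a new point $z\in\sigma$, choose the restriction of $I_i(r(z))$ to $\sigma$. At a new point $z\in\tau$, choose the unique itinerary having the same restriction to $\sigma$ as $I_i(r(z))$. This is coherent, by the note above and the bijectivity of restriction from $\tau$ to $\sigma$. The required bound persists because $h(r(z))\ge h(\sigma)=h(\tau)$.

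\emph{A cell $\sigma$ of dimension $l\le\kappa-h(\sigma)$.} Fix an itinerary $J$ for $\sigma$. If $l=0$, add the isolated point $\sigma$ to every $U_i$, with itinerary $J$. Otherwise choose $o\in\sigma$, and write the points of $\sigma$ as $(1-t)p+to$ with $p\in\partial\sigma$ and $0<t\le1$. Let $g_i:\partial\sigma\to[0,\frac12]$ be continuous, semialgebraic, and positive exactly on $U_i\cap\partial\sigma$.

Given constants $c_i\in(0,1)$, add to $U_i$ the points with $t\ne c_ig_i(p)$. Use the restriction of $I_i(p)$ where $t<c_ig_i(p)$, and use $J$ where $t>c_ig_i(p)$. The new set is open and the choice is coherent. If a point of $\sigma$ is missed by $l+1$ of the sets, then the corresponding constants have the form $c_i=t/g_i(p)$. Such tuples form a semialgebraic subset of $\R^{l+1}$ of dimension at most $l$. For generic constants, each point of $\sigma$ is therefore missed by at most $l$ sets.
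\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, let
\[
\omega(z)=h(z)+|\{i\mid z\notin U_i\}|\in\{0,\dots,\kappa\}.
\]
This is a sum of upper semicontinuous integer-valued functions, namely the $h_v$ and the indicators of the complements of the $U_i$. On a level set of $\omega$, each summand is therefore locally constant. Every point lies in some $U_i$, and using the least such $i$ gives a coherent choice on each level set.

The sets $E_j=(\rho\times\rho)^{-1}(\omega^{-1}(j))$, for $0\le j\le\kappa$, partition $C_n\times C_n$. They have GMPRs by Lemma \ref{lem:rule}. They are locally closed because $\omega$ is upper semicontinuous, and they are locally semialgebraic in the positions of the robots. Hence they are locally compact and locally contractible, and so they are ENRs.
\end{proof}

\section{The proof of Corollary \ref{cor:values}: Counting forks}\label{sec:count}

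We bound $\kappa$ from above by counting robots, and from below by examples. In counting, a point of $a\cap b$ is two robots, so there are $2n$ in all.

\begin{lem}\label{lem:count}
We have $\kappa(G,n)\le\min\{2m,(3n-1)/2\}$. If $V$ lies on one arc, then $\kappa(G,n)\le4n/3$.
\end{lem}

\begin{proof}
The bound $2m$ is clear. Suppose that $(a,b)$ and $(b,a)$ together have $j$ vacant and $r$ occupied forks. As in Proposition \ref{prop:lower}, these use $2j+r$ distinct robots, so $2j+r\le2n$.

Let $S\subset G$ be the forest formed by the segments with nonzero flow. By \eqref{eq:vertex}, each leaf of $S$ carries a robot, and an occupied fork has degree at least $3$ in $S$. An occupied fork of both pairs has degree at least $4$. If $r>0$, then $S$ has at least $r+2$ leaves, and so $2r+2\le2n$. Thus $r\le n-1$ in all cases, and $2(j+r)\le3n-1$.

Suppose that $V$ lies on one arc. Assign to $v$ the robots used by its forks and the robots on its edges leading to leaves. No robot is assigned twice. All but at most two edges at $v$ lead to leaves, and such an edge carries a robot if $f_{v,e}\ne0$. So a vertex with one fork receives at least two robots, and a vertex with two occupied forks receives at least four. A vertex with two forks, at least one of them vacant, receives at least three. Hence $\frac32(j+r)\le2n$.
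\end{proof}

A \emph{source} at $v$, pointing along $e$, consists of a robot of $b$ at $v$ and two robots of $a$ close to $v$, on two different edges other than $e$. If $f_v$ is negative on those two edges, then $v$ is a fork of both pairs. A \emph{sink} is the same with $a$ and $b$ exchanged. We use three patterns.
\begin{itemize}
\item A source at $v$, with a nearby robot of $b$ on the edge along which it points. This has $n=2$ and two forks.
\item A source and a sink at adjacent essential vertices, pointing at each other. This has $n=3$ and four forks.
\item For consecutive essential vertices $u,v,w$, sources at $u$ and $v$ pointing toward $w$, with two robots of $b$ close to $w$ on two different edges not leading to $v$. This has $n=4$ and five forks.
\end{itemize}
A pattern contributes nothing to $f$ at the essential vertices which it does not use. So patterns on disjoint sets of vertices may be combined. Also, $\kappa(G,n)$ is nondecreasing in $n$, since we may add a common point to $a$ and $b$ inside an edge.

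\begin{proof}[Proof of Corollary \ref{cor:values}]
By Theorem \ref{thm:main} and Lemma \ref{lem:count}, we need only give examples. For (a), use the first pattern at every vertex. For (b), use the second or third pattern once, according to the parity of $n$, and the first pattern for the remaining robots. This gives $n+1$ forks on $\lfloor n/2\rfloor+1\le m$ vertices.

For (c), let $n'=\min\{n,\lceil3m/2\rceil\}$. Arrange $n'$ robots in copies of the second pattern and at most one other pattern. This gives $k=\lfloor4n'/3\rfloor=\min\{2m,\lfloor4n/3\rfloor\}$ forks on $\lceil k/2\rceil\le m$ consecutive vertices.

For (d), the first pattern settles $n=2$. For $l\ge2$, take a tree with $l$ leaves and $l-2$ trivalent vertices, and put a robot of $a$ at each trivalent vertex. Attach two new edges at each leaf. Put a source at one former leaf and sinks at the others, all pointing into the original tree. Each original edge carries one unit of flow away from the source, so the original trivalent vertices are forks. We obtain $3l-2$ forks with $n=2l-1$.

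Finally, attach a new edge at an interior point of an original edge. Put a robot of $a$ at the new vertex and a robot of $b$ on the new edge. We obtain $3l-1$ forks with $n=2l$.
\end{proof}

\begin{remark}
If no vertex is a fork of both pairs, the two cubes in Proposition \ref{prop:lower} involve different vertices, and their product is obstructed. Lemma \ref{lem:cover}(a) then gives the lower bound for partitions into arbitrary sets.

For instance, in the example with $n=2l-1$, attach two more edges at every leaf. Replace the source at $u$ by a robot of $a$ at $u$, robots of $a$ on the two outer edges of one branch beyond $u$, and robots of $b$ on the two outer edges of the other. Treat the sinks symmetrically. Now $n=3l-1$, and there are $(4n-2)/3$ forks at distinct vertices, whereas $\TC(C_n)\le n$.
\end{remark}

\section{The proof of Theorem \ref{thm:ordered}: Geodesic motion planning on $(F_\eps,\ell_i)$}

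Let $\lVert\cdot\rVert$ denote the $\ell_1$ or $\ell_2$ norm on $\R^2$, as appropriate. Choose a vertex $v$ of largest degree and an adjacent essential vertex $w$, and put $L=d(v,w)>\eps$. We call the edges at $v$ or $w$ other than $[v,w]$ \emph{arms}, and number them $1,2,\dots$ at each vertex. Let $v_i$ and $w_i$ be the points at distance $\eps$ along the $i$th arms.

We study pairs $q=((a_1,a_2),(b_1,b_2))$ near $q_0=((v,w),(w,v))$. The robots must change places, and they can do so at either vertex. A \emph{type} is a triple $(u,i,j)$, where $u\in\{v,w\}$ and $i\ne j$ are arms at $u$. Its \emph{length} is
\begin{align*}
L_{v,i,j}(q)&=\nm{d(a_1,v_i),d(a_2,v)}+\nm{\eps,\eps}+\nm{d(b_2,v_j),d(b_1,v)},\\
L_{w,i,j}(q)&=\nm{d(a_2,w_i),d(a_1,w)}+\nm{\eps,\eps}+\nm{d(b_1,w_j),d(b_2,w)}.
\end{align*}
The first is the length of the piecewise uniform motion $a\to(v_i,v)\to(v,v_j)\to b$. For $q$ near $q_0$ this motion stays in $F_\eps$, because $d(a_1,v_i)\le d(a_2,v)$ and $d(b_2,v_j)\le d(b_1,v)$. The second is symmetric.

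\begin{lem}\label{lem:types}
For $q$ near $q_0$, each geodesic with endpoints $q$ can be assigned a type, in a locally constant way, so that this type has least length at $q$ among all types.
\end{lem}

\begin{proof}
Along any path with endpoints $q$, the projections of the robots to $[v,w]$ coincide at some time. Their common value $u$ must be $v$ or $w$. Suppose that $u=v$, the other case being symmetric. Then the path passes through points $(y,v)$ and $(v,y')$, in this order, and $y,y'$ are at distance at least $\eps$ from $v$. Its length is at least
\begin{equation}\label{eq:three}
\nm{d(a_1,y),d(a_2,v)}+\nm{d(y,v),d(v,y')}+\nm{d(b_2,y'),d(b_1,v)}.
\end{equation}

Take a sequence of such geodesics, reparametrized at constant speed, whose endpoints tend to $q_0$. By the Arzel\`a--Ascoli theorem, a subsequence converges, together with its two marked times. The limit has length at most $2\nm{\eps,L}+\nm{\eps,\eps}$. By \eqref{eq:three}, its points $y,y'$ are at distance exactly $\eps$ from $v$, and neither robot turns back within any of the three stages. The robots would collide if $y$ or $y'$ lay on $[v,w]$, or if $y=y'$. So $y=v_i$ and $y'=v_j$ with $i\ne j$.

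Consequently, for $q$ close to $q_0$, every geodesic with $u=v$ has $y$ and $y'$ on distinct arms $i$ and $j$ of $v$. Moreover, each robot goes less than $\eps/2$ into every arm of $v$ or $w$ other than its own. The type $(v,i,j)$ is thus determined by the geodesic and is locally constant. By \eqref{eq:three}, the geodesic has length at least $L_{v,i,j}(q)$, so no type is shorter.
\end{proof}

\begin{prop}\label{prop:simplex}
Let $\nu=3$ if $v$ has degree at least $4$, and let $\nu=2$ otherwise. There is an obstructed map from the simplex of dimension $\nu+1$ to $F_\eps\times F_\eps$.
\end{prop}

\begin{proof}
Use barycentric coordinates $(\lambda_1,\dots,\lambda_\nu,\mu_1,\mu_2)$, and fix a small $\delta>0$. Put $a_2$ and $b_1$ at signed distances $\eta_1=\delta(\mu_1-\frac14)$ and $\eta_2=\delta(\mu_2-\frac14)$ from $w$. Positive distances are measured along arm $1$, and negative distances toward $v$.

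If $\nu=2$, put $a_1$ and $b_2$ on arm $1$ of $v$, at distances $\delta\lambda_1$ and $\delta\lambda_2$ from $v$. If $\nu=3$, order the coordinates as $\lambda_i\ge\lambda_k\ge\lambda_j$. Put $a_1$ on arm $i$ at distance $\delta(\lambda_i-\lambda_k)$, and $b_2$ on arm $j$ at distance $\delta(\lambda_k-\lambda_j)$. This defines a continuous map. By Lemma \ref{lem:types}, it suffices to find for each type a facet on which it is never shortest. We use the inequality
\[
\nm{\eps+\xi,L}\le\nm{\eps,L+\xi}\qquad(\xi\ge0).
\]

\emph{Types at $w$.} Suppose that $\mu_1=0$, so that $a_2$ lies inside $[v,w]$. If $\eta_2>0$, then $(w,2,1)$ is shorter than every $(w,i,j)$ with $j\ne1$. If $\eta_2\le0$, then $d(a_2,v)<L$ and $d(b_1,v)\le L$. The inequality above, with $\xi=d(a_1,v)$ and $\xi=d(b_2,v)$, shows that every type at $v$ is then shorter than every type at $w$. So the facet $\mu_1=0$ excludes $(w,i,j)$ for $j\ne1$. Symmetrically, $\mu_2=0$ excludes it for $i\ne1$. This accounts for all types at $w$.

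\emph{Types at $v$.} First suppose that all the $\lambda$'s vanish. Then $a_1=b_2=v$ and $\eta_1+\eta_2=\delta/2$. By symmetry assume $\eta_1\ge\eta_2$, so that $\eta_1\ge|\eta_2|$. Omitting the common middle term, the types at $v$ and the type $(w,1,2)$ have lengths
\[
\nm{\eps,L+\eta_1}+\nm{\eps,L+\eta_2}\qquad\text{and}\qquad\nm{\eps-\eta_1,L}+\nm{\eps+|\eta_2|,L}.
\]
Both partial derivatives of the norm are positive at $(\eps,L)$. The first length therefore exceeds $2\nm{\eps,L}$ by a fixed positive multiple of $\delta$, up to $O(\delta^2)$, while the second exceeds it by at most $O(\delta^2)$. So no type at $v$ is shortest here.

Now suppose that the $\lambda$'s do not all vanish. If $\nu=2$, then on $\lambda_1=0$ the type $(v,2,1)$ is shorter than every $(v,i,j)$ with $j\ne1$. Similarly, $\lambda_2=0$ excludes $i\ne1$.

If $\nu=3$, then $a_1$ and $b_2$ never share an open arm. Hence $(v,i,j)$ can be shortest only if $a_1$ lies on the closed arm $i$ and $b_2$ lies on the closed arm $j$. Choose $l\in\{1,2,3\}-\{j\}$, taking $l=i$ if $i\le3$. On the facet $\lambda_l=0$, the point $a_1$ is not on the open arm $i$, so it would have to be $v$. Then the other two $\lambda$'s are equal and positive, and $b_2$ lies on the open arm $l\ne j$. So this facet excludes $(v,i,j)$.
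\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
The lower bounds follow from Proposition \ref{prop:simplex} and Lemma \ref{lem:cover}(a). In particular, they hold for partitions into arbitrary sets.

For the upper bound, note that $F_\eps$ is a union of finitely many compact convex polygons, each contained in a product of two closed edges. Straight segments in these polygons are geodesics. Given a geodesic, consider the last time at which it lies in a polygon containing its initial point. Replace the part up to that time by a segment, and repeat. No polygon is used twice, so any two points are joined by a geodesic with a bounded number of straight pieces.

The lists of corners of such geodesics form a semialgebraic set which projects onto $F_\eps\times F_\eps$. By semialgebraic choice and triangulation \cite{vdD}, the projection has a section which is continuous on each open simplex of some finite triangulation. Group the open simplices by dimension. Since $F_\eps\times F_\eps$ has dimension $4$, this gives five ENRs, each with a GMPR.
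\end{proof}

\end{document}
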